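# The effect of a single dominating real

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what one dominating real does to the cardinal invariants of the continuum. We prove: (1) a forcing which adds a dominating real forces $\mathfrak d=\omega_1$ if it reads names continuously on closed sets, and forces $\mathfrak b=\omega_1$ if it is proper and Suslin; (2) the assertion that all proper forcings generated by a dominating real force $\mathfrak b=\omega_1$ is equivalent to CH, and if $\mathfrak c^{<\mathfrak c}=\mathfrak c$, then a ccc forcing generated by one dominating real forces Martin's axiom without changing $\mathfrak c$; (3) after one Laver or Mathias real over a model of MA($\sigma$-centered), $\mathfrak r=\mathfrak c$, and the covering number for measure is the least size, in the ground model, of a non-$\sigma$-centered subset of a measure algebra. This answers four questions of Brendle.

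## Introduction

Roitman [Ro] showed that MA($\sigma$-centered) survives the addition of a Cohen real. The effect of one Cohen or random real on Cichoń's diagram was analysed in [CP] and [Pa], and that of one Hechler real in [BJS]. Brendle then proved that every *flexible* forcing, a class modelled on Laver forcing, adds a dominating family of size $\omega_1$ [B, Theorem 3.1]. He used this to compute most of the diagram after a Laver real, and he left five questions. One of them, whether $\mathfrak a=\omega_1$ after a Laver real, was answered by Hrušák [Hr]. Recently Pelayo Gómez [PG] has shown that $\mathfrak d=\omega_1$ implies $\mathfrak a=\omega_1$ outright. We strengthen Brendle's theorem and answer the other four questions, for which we know of no earlier solution.

Section 1 collects definitions. In section 2 we remove the Laver-like structure from Brendle's theorem: *a dominating real, together with continuous reading of names on closed sets, already yields $\mathfrak d=\omega_1$* (Theorem 2.1). Hechler forcing shows that some such hypothesis is needed for $\mathfrak d$. For $\mathfrak b$, definability suffices: *every proper Suslin forcing which adds a dominating real forces $\mathfrak b=\omega_1$* (Theorem 2.3).

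Brendle asked whether $\mathfrak b=\omega_1$ holds after every proper forcing generated by a dominating real [B, Question 3.11]. He reports that Shelah obtained improper counterexamples by the methods of [SW]. In section 3 we show that *the answer is positive if and only if CH holds*. In fact, when $\mathfrak c^{<\mathfrak c}=\mathfrak c$, *Martin's axiom can be forced by a ccc forcing generated by a single dominating real* (Theorem 3.1). Carlson and Laver [CL] had shown that a Sacks real may preserve MA; here the ground model need not satisfy any part of it. The same forcing gives a negative answer to [B, Question 2.7] on Luzin sets.

Section 4 returns to Laver and Mathias forcing. Questions 3.7 and 3.8 of [B] ask whether $\mathrm{cov}(\mathcal L)$ stays large over a model of MA, and whether $\mathfrak r$ stays large over a model of MA($\sigma$-centered). Both answers are positive, for both forcings. Moreover we find the exact value of $\mathrm{cov}(\mathcal L)$ over every model of MA($\sigma$-centered) (Theorem 4.1 and Corollary 4.4). This completes the computation of Cichoń's diagram begun in [B, Theorem 3.4].

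**A note for the reader.** The main results are 2.1, 2.3, 3.1 and 4.1. Their proofs are independent of each other. Numbers in references to [B] are those of the arXiv version.

**Notation.** We write $\mathfrak c=2^\omega$, and $f\le^*g$ for eventual domination. A set of functions is *bounded* if it has a $\le^*$-upper bound. For a finite sequence $\sigma$, $lh(\sigma)$ is its length and $\sigma^\frown n$ its extension by $n$. The set of branches of a tree $T$ is $[T]$. A *front* of $T$ is an antichain containing an initial segment of each branch. Stronger conditions are smaller, names carry dots, and $\star$ denotes iteration. A forcing $\mathbb P$ is *generated by* a name $\dot r$ for a real if the Boolean values $[\![\dot r(i)=n]\!]$ completely generate $r.o.(\mathbb P)$.

## 1. Prelude — forcing notions and cardinal invariants

**1.1. Forcing notions.** A forcing is *Suslin* if its set of conditions, its order and its incompatibility relation are analytic [JS].

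Laver forcing is denoted by $\mathbb{LA}$. For a Laver tree $T$, let $T^+$ be the set of nodes extending the stem (including the stem itself). For $\sigma\in T^+$, let $succ_T(\sigma)=\{n:\sigma^\frown n\in T\}$, and let $T_\sigma$ consist of the nodes comparable with $\sigma$. We write $S\le_0T$ if $S\subseteq T$ and the stems agree.

We identify a Mathias condition $(s,A)$ with the Laver tree of increasing sequences which continue $s$ with values in $A$. Thus Mathias forcing $\mathbb M$ is a suborder of $\mathbb{LA}$. In both cases $\dot\ell$ names the generic branch. Both forcings have *pure decision*: given $T$ and a sentence $\varphi$, some $S\le_0T$ decides $\varphi$ ([La], [Ma]).

We shall build conditions $S\le_0T$ by a recursion which we call *thinning*. The nodes of $S^+$ are treated in turn, each after its predecessors. At $\sigma$ we are offered an infinite $A\subseteq succ_T(\sigma)$ and choose an infinite $B_\sigma\subseteq A$. In the end $succ_S(\sigma)\subseteq B_\sigma$.

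- For $\mathbb{LA}$, offer $succ_T(\sigma)$ and let $succ_S(\sigma)=B_\sigma$.
- For $\mathbb M$ and $T=(s,A_0)$, construct $S=(s,\{b_0<b_1<\dots\})$ as follows. Once $b_0,\dots,b_{k-1}$ are known, treat the finitely many untreated nodes built from $s$ and these numbers. Each time, offer the part above $b_{k-1}$ of the set chosen last (at the start, offer $A_0$). Then let $b_k$ be the least element of the set chosen last.

**1.2. Cardinal invariants.** The cardinals $\mathfrak{p,h,b,d,a,r}$ and those of Cichoń's diagram are as in [B, 1.2]. In particular $\mathcal M$ and $\mathcal L$ are the meager and null ideals. By Bell's theorem, MA($\sigma$-centered) is equivalent to $\mathfrak p=\mathfrak c$. Let $\mathcal L_{\mathfrak c}$ be the null ideal of the completed product measure on $2^{\mathfrak c}$. We need one more cardinal:

> $\mathfrak{cen}$ is the least size of a set of nonzero elements of a probability algebra which is not a countable union of centered sets.

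The random algebra is not $\sigma$-centered, so $\omega_1\le\mathfrak{cen}\le\mathfrak c$. Under MA, ccc orders of size $<\mathfrak c$ are $\sigma$-centered, so $\mathfrak{cen}=\mathfrak c$.

**1.3. Lemma.** *$\mathfrak{cen}$ is the least size of a family $\mathcal F\subseteq\mathcal L_{\mathfrak c}$ such that every countable subset of $2^{\mathfrak c}$ is contained in a member of $\mathcal F$. In particular $\mathrm{cov}(\mathcal L_{\mathfrak c})\le\mathfrak{cen}$, with equality if $\mathrm{cov}(\mathcal L_{\mathfrak c})<\aleph_\omega$.*

*Proof.* Given such an $\mathcal F$, choose for each $N\in\mathcal F$ a compact set $K_N$ of positive measure disjoint from $N$. If the $K_N$ formed a $\sigma$-centered family, then by compactness some countable set would meet all of them. This set would lie in no $N\in\mathcal F$. Hence $\mathfrak{cen}\le|\mathcal F|$.

Conversely, take a non-$\sigma$-centered family of size $\mathfrak{cen}$. By Maharam's theorem, a probability algebra with at most $\mathfrak c$ generators embeds into the measure algebra of $2^{\mathfrak c}$ [F, §332]. So we may assume that the family lies in the latter. By the lifting theorem [F, §341], it has representatives $E_\beta$ whose finite intersections are empty whenever they are null. Then no countable set meets every $E_\beta$. Therefore the null sets $(2^{\mathfrak c}\setminus E_\beta)^\omega$ form a family as required in $(2^{\mathfrak c})^\omega\cong2^{\mathfrak c}$.

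The last assertion holds because $[\aleph_n]^{\omega}$ has cofinality $\aleph_n$ for $1\le n<\omega$. ∎

## 2. Theme — small dominating and unbounded families

Let $V\subseteq W$ be transitive models of ZFC, and let $x,g\in\omega^\omega\cap W$. Say that $g$ is *read from* $x$ if $V$ contains a tree $S\subseteq\omega^{<\omega}$ with $x\in[S]$, a sequence of fronts $B_n$ of $S$, and a sequence of maps $v_n:B_n\to\omega$, such that
$$g(n)=v_n(\sigma)\quad\text{whenever }\sigma\in B_n\text{ and }\sigma\subseteq x.$$
In other words, $g$ is the image of $x$ under a continuous function from $V$ with closed domain. A forcing has *closed reading* if there is a name $\dot x$ from which every real of the extension is forced to be read.

The next proof keeps the rank functions of [B, 3.1], but replaces the construction of trees by compactness.

**2.1. Theorem.** *Suppose that $W$ contains a dominating real over $V$, and let $x\in\omega^\omega\cap W$. Then, in $W$, the reals read from $x$ form a union of $|\omega_1^V|$ bounded sets. Hence a forcing with closed reading which adds a dominating real forces $\mathfrak d=\omega_1$.*

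*Proof.* Work in $W$ and fix $\alpha<\omega_1^V$. Let $K_\alpha$ be the space of all functions
$$y:\omega\times\omega^{<\omega}\longrightarrow(\{0\}\times\alpha)\cup(\{1\}\times\omega),$$
with the product of the discrete topologies. Bijections in $V$ identify $K_\alpha$ with $\omega^\omega$. Since there is a dominating real, $K_\alpha\cap V$ is contained in a $\sigma$-compact set $Z_\alpha\subseteq K_\alpha$.

Call $y\in K_\alpha$ *correct* if for all $n$ and $k$,
$$y(n,x{\restriction}k)=(0,\beta)\ \text{ and }\ y(n,x{\restriction}(k+1))=(0,\beta')\quad\text{imply}\quad\beta'<\beta .$$
The correct $y$ form a closed set $C_\alpha$. If $y$ is correct, then for each $n$ there is a least $k$ for which $y(n,x{\restriction}k)$ has the form $(1,m)$. Put $\Phi_\alpha(y)(n)=m$. The map $\Phi_\alpha:C_\alpha\to\omega^\omega$ is continuous. So $\Phi_\alpha[C_\alpha\cap Z_\alpha]$ is $\sigma$-compact, and therefore bounded.

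Now let $g$ be read from $x$ by $S$, $B_n$ and $v_n$. Let $S_n$ be the set of nodes of $S$ with no initial segment in $B_n$. In $V$ these trees are well-founded, so they have rank functions $\rho_n:S_n\to\alpha$ for a common countable $\alpha$. Define $y\in K_\alpha\cap V$ by
$$y(n,\sigma)=\begin{cases}(0,\rho_n(\sigma))&\text{if }\sigma\in S_n,\\ (1,v_n(\sigma))&\text{if }\sigma\in B_n,\\ (1,0)&\text{otherwise.}\end{cases}$$
Then $y$ is correct. As $x\in[S]$, the first initial segment of $x$ outside $S_n$ belongs to $B_n$. Hence $g=\Phi_\alpha(y)\in\Phi_\alpha[C_\alpha\cap Z_\alpha]$. ∎

**2.2. Corollary.** *A forcing with closed reading which adds a dominating real forces $\mathfrak d=\mathfrak a=\omega_1$. All flexible forcings, as well as Mathias forcing, are of this kind.*

*Proof.* The value of $\mathfrak a$ follows from 2.1 and [PG]. A flexible forcing is generated by a dominating real $\dot r$. Apply its strong fusion property [B, section 3] to the dense sets deciding the values $\dot g(n)$. This gives a condition which puts $\dot r$ into a tree $T$, together with fronts of $T$ determining these values. Thus $\dot g$ is read from $\dot r$. The usual fusion argument does the same for Mathias forcing. ∎

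So closure under finite changes can be dropped from [B, 3.1], the trees need not be Laver trees, and the dominating real need not be the real from which names are read. Continuous functions on closed sets cannot be replaced by Borel functions, because Hechler forcing forces $\mathfrak d=\mathfrak c$ [BJS].

We turn to $\mathfrak b$. For a tree $T\subseteq\omega^{<\omega}$ and $d\in\omega^\omega$, let $F_T(d)(n)$ be the least $k$ such that no $\sigma\in T$ of length $k$ satisfies
$$\sigma(i)\le\max\{d(i),n\}\quad\text{for all }i<k.$$
If there is no such $k$, the value is $\infty$. By König's lemma, $F_T(d)\in\omega^\omega$ when $T$ is well-founded. If $T$ has a branch $y\le^*d$, then $F_T(d)(n)=\infty$ for all large $n$.

Using a dominating function to make trees finitely branching is an idea going back to Rothberger (see [Mi]). It is related to Zapletal's result that $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ ideals add no dominating reals [Za, section 3.8].

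**2.3. Theorem.** *Let $\mathbb P$ be a proper Suslin forcing and $\dot d$ a name for a dominating real. For $\alpha<\omega_1$ let $T_\alpha$ be a well-founded tree of rank at least $\alpha$. Then $\mathbb P$ forces that no function dominates uncountably many of the $F_{T_\alpha}(\dot d)$. In particular $\mathbb P$ forces $\mathfrak b=\omega_1$.*

*Proof.* Let $\dot g$ name an element of $\omega^\omega$, and let $p\in\mathbb P$. By properness there are $q\le p$ and countable sets $A_m$, predense below $q$, such that each $a\in A_m$ decides $\dot d{\restriction}m$ and $\dot g{\restriction}m$. Call the decided values $d_a$ and $g_a$. Let
$$\mathcal W=\{T:\ \text{some }r\le q\text{ forces }F_T(\dot d)\le^*\dot g\}.$$
Since $\dot d$ is dominating, every tree in $\mathcal W$ is well-founded.

We claim that $\mathcal W$ is analytic. Call $a\in A_m$ *$(T,n_0)$-bad* if there is $n\in[n_0,m)$ such that $g_a(n)\le m$ and some $\sigma\in T$ of length $g_a(n)$ satisfies $\sigma(i)\le\max\{d_a(i),n\}$ for all $i<g_a(n)$. For fixed $m$, $a$ and $n_0$ this is a clopen condition on $T$.

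A bad $a$ forces $F_T(\dot d)(n)>\dot g(n)$ for some $n\ge n_0$. Conversely, if this inequality holds in a generic extension containing $q$, then for large $m$ the generic filter meets $A_m$ in a bad condition. Therefore
$$T\in\mathcal W\iff\exists r\le q\ \exists n_0\ \forall m\ \forall a\in A_m\ \big(a\text{ is }(T,n_0)\text{-bad}\ \to\ a\perp r\big).$$
The sets $A_m$ are countable and $\mathbb P$ is Suslin, so the claim follows.

An analytic set of well-founded trees has ranks bounded below $\omega_1$ [Ke, 31.2]. So $T_\alpha\notin\mathcal W$ for all large $\alpha$, and for these $\alpha$ the condition $q$ forces $F_{T_\alpha}(\dot d)\not\le^*\dot g$. ∎

Laver and Mathias forcing collapse $\mathfrak c$ to at most $\mathfrak h$ (see [GRSS] and [B, 3.10]), and $\mathfrak h\le\mathfrak b$. So for every $\mathbb P$ as in 2.2 or 2.3, both $\mathbb P\star\dot{\mathbb{LA}}$ and $\mathbb P\star\dot{\mathbb M}$ force CH.

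We have not been able to decide whether the Luzin sets of [B, 2.1] have a similarly general explanation.

**2.4. Question.** *Does every Suslin ccc forcing which adds a dominating real add a Luzin set of size $\mathfrak c$?*

## 3. Inversion — forcing Martin's axiom with one real

Definability cannot be omitted from 2.3.

**3.1. Theorem.** *Let $\kappa\le\mathfrak c$ be regular and uncountable. There is a ccc forcing $\mathbb P$ of size $\mathfrak c$, generated by a name for a dominating real, which forces $\mathfrak b=\mathfrak d=\kappa$. If $\mathfrak c^{<\kappa}=\mathfrak c$, then $\mathbb P$ can be chosen to force also $\mathrm{MA}_\lambda$ for all $\lambda<\kappa$.*

The ingredients are almost disjoint coding [JeS] and the bookkeeping of Solovay and Tennenbaum [ST]. Arguments which restrict coding conditions to part of the index set occur in [Ha] and [Mi]. Coding an iteration after it is finished would not suffice, since the coding real creates new tasks. We arrange that every stage already deals with names involving this real.

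*Proof.* Let $\delta$ be the ordinal product $\mathfrak c\cdot\kappa$. For $\alpha<\delta$ put $X_\alpha=\{\alpha\}\times\mathfrak c\times\omega$. Let $X$ be the union of these sets, and let $X_{<\alpha}$ and $X_{\ge\alpha}$ be the obvious partial unions. Fix an almost disjoint family $\{a_x:x\in X\}$ of infinite subsets of $\omega$.

Let $\mathbb A$ consist of the pairs $r=(s^r,e^r)$, where $s^r\in2^{<\omega}$ and $e^r$ is a finite partial function from $X$ to $2$. Put $t\le r$ if $s^t\supseteq s^r$, $e^t\supseteq e^r$, and
$$s^t(n)=0\quad\text{whenever}\quad lh(s^r)\le n<lh(s^t),\ \ n\in a_x\ \text{ and }\ e^r(x)=0 .$$
We use the following notation.

- $u_\alpha(r)=\{x\in X_\alpha:e^r(x)=1\}$.
- $r{\restriction}\alpha=(s^r,e^r{\restriction}X_{<\alpha})$.
- $r^\alpha$ is obtained by deleting from $e^r$ the points of $X_{\ge\alpha}$ with value $1$. All zeros are kept.
- $t[\alpha,e]=(s^t,\ e^t{\restriction}X_{<\alpha}\cup e{\restriction}X_{\ge\alpha})$, for a finite partial function $e$ from $X$ to $2$.

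By recursion on $\alpha$ we shall choose sets $A_{\alpha,u}\subseteq\mathbb A$, for nonempty finite $u\subseteq X_\alpha$. Call $r$ *valid at $\alpha$* if $u_\alpha(r)=\emptyset$ or $r$ extends a member of $A_{\alpha,u_\alpha(r)}$. Define suborders of $\mathbb A$ by
$$\mathbb R_\alpha=\{r:\ r\text{ is valid at all }\gamma<\alpha,\text{ and }u_\gamma(r)=\emptyset\text{ for all }\gamma\ge\alpha\},$$
$$\mathbb P_\alpha=\{r\in\mathbb R_\alpha:\ \mathrm{dom}(e^r)\subseteq X_{<\alpha}\}.$$
These depend only on the choices made before stage $\alpha$. We shall always have $A_{\alpha,u}\subseteq\mathbb P_\alpha$. The final forcing is $\mathbb P=\mathbb R_\delta=\bigcup_{\alpha<\delta}\mathbb P_\alpha$.

Whatever the choices, the following facts are immediate.

(a) If $t\le r$, $u_\gamma(t)=u_\gamma(r)$ and $r$ is valid at $\gamma$, then so is $t$.

(b) If $t{\restriction}\alpha=t'{\restriction}\alpha$, then $t$ and $t'$ extend the same members of $\mathbb P_\alpha$, and they are valid at the same $\gamma<\alpha$.

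(c) If $t\le r^\alpha$ and $e\supseteq e^r$, then $t[\alpha,e]\le r$.

In particular, $r\in\mathbb P$ implies $r^\alpha\in\mathbb R_\alpha$ and $r{\restriction}\alpha\in\mathbb P_\alpha$. Also, an extension in $\mathbb A$ of a member of $\mathbb P$ belongs to $\mathbb P$ provided it gives the value $1$ to no new point of $X$.

**3.2. Lemma.** *(i) A subset of $\mathbb P_\alpha$ is a maximal antichain of $\mathbb R_\alpha$ if and only if it is a maximal antichain of $\mathbb P$.*

*(ii) If $\alpha$ is a limit ordinal and $\mathbb R_\beta$ is ccc for all $\beta<\alpha$, then $\mathbb R_\alpha$ is ccc.*

*Proof.* (i) If $t\in\mathbb P$ extends two members of $\mathbb R_\alpha$, then so does $t^\alpha$. So compatibility in $\mathbb R_\alpha$ agrees with compatibility in $\mathbb P$, and maximality in $\mathbb P$ implies maximality in $\mathbb R_\alpha$.

Conversely, let $C\subseteq\mathbb P_\alpha$ be maximal in $\mathbb R_\alpha$, and let $r\in\mathbb P$. Take $t\in\mathbb R_\alpha$ below $r^\alpha$ and below some $a\in C$. Then $t[\alpha,e^r]$ extends $r$ by (c) and extends $a$ by (b). It is valid below $\alpha$ by (b), and elsewhere by (a).

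(ii) Let $r_i\in\mathbb R_\alpha$ for $i<\omega_1$. By the $\Delta$-system lemma we may assume that the $e^{r_i}$ are pairwise compatible functions, and that the finite sets $\{\gamma:u_\gamma(r_i)\ne\emptyset\}$ form a $\Delta$-system. Its root is contained in some $\beta<\alpha$. Find $i\ne j$ and $t\in\mathbb R_\beta$ below $r_i^\beta$ and $r_j^\beta$. Then $t'=t[\beta,e^{r_i}\cup e^{r_j}]$ extends $r_i$ and $r_j$, and it is valid below $\beta$. For $\gamma\ge\beta$, the set $u_\gamma(t')$ equals $u_\gamma(r_i)$ or $u_\gamma(r_j)$, so (a) applies. ∎

*The recursion.* At stage $\alpha$ we *propose* a system $(A_u)_u$ of subsets of $\mathbb P_\alpha$. If setting $A_{\alpha,u}=A_u$ makes $\mathbb R_{\alpha+1}$ ccc, we *accept* the proposal. Otherwise we let all $A_{\alpha,u}$ be empty, so that $\mathbb R_{\alpha+1}=\mathbb R_\alpha$. Since $\mathbb R_0$ is $\sigma$-centered, 3.2(ii) shows that all $\mathbb R_\alpha$, including $\mathbb P$, are ccc. Clearly $|\mathbb P|=\mathfrak c$.

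Before specifying the proposals, we show what they achieve. Let $\dot{\mathbb Q}$ be a $\mathbb P$-name for a partial order on a nonempty set $Y\subseteq\mathfrak c$ from $V$. For finite $u\subseteq X_\alpha$, the sentence "$u$ is *consistent*" says that the second coordinates of the members of $u$ lie in $Y$ and have a common lower bound in $\dot{\mathbb Q}$.

A proposal *represents* $\dot{\mathbb Q}$ if, for each nonempty $u$:

- every member of $A_u$ forces that $u$ is consistent;
- every condition of $\mathbb P$ forcing this is compatible with a member of $A_u$.

Let $\dot E$ name the union of the $e^r$ for $r$ in the generic filter. It is a total function on $X$. Put
$$\dot H_\alpha=\{\eta:\ \exists m\ \dot E(\alpha,\eta,m)=1\}.$$

**3.3. Main Lemma.** *Suppose that $\dot{\mathbb Q}$ is forced to be ccc and that the proposal at stage $\alpha$ represents it. Then the proposal is accepted, and $\dot H_\alpha$ is forced to be centered in $\dot{\mathbb Q}$. If $\dot D$ names a dense subset of $\dot{\mathbb Q}$, and each sentence "$\eta\in\dot D$" is decided by a maximal antichain contained in $\mathbb P_\alpha$, then $\dot H_\alpha$ is forced to meet $\dot D$.*

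*Proof.* Let $r_i$, $i<\omega_1$, belong to the version of $\mathbb R_{\alpha+1}$ given by the proposal. We may assume that the $e^{r_i}$ are pairwise compatible. Put $u_i=u_\alpha(r_i)$. By (b), the condition $r_i^\alpha\in\mathbb P$ forces that $u_i$ is consistent.

The iteration $\mathbb P\star\dot{\mathbb Q}$ is ccc. So there are $i\neq j$ and $t\in\mathbb P$ below $r_i^\alpha$ and $r_j^\alpha$ which forces that $u_i\cup u_j$ is consistent. Unless this set is empty, we may assume that $t$ extends a member of $A_{u_i\cup u_j}$. By (b) and (c), $t[\alpha,e^{r_i}\cup e^{r_j}]$ is a common extension of $r_i$ and $r_j$ in the proposed $\mathbb R_{\alpha+1}$. Hence the proposal is accepted.

Each $r\in\mathbb P$ is valid at $\alpha$, and so forces that $u_\alpha(r)$ is consistent. Thus $\dot H_\alpha$ is centered.

Finally let $r\in\mathbb P$ and $u=u_\alpha(r)$. Choose $t\le r$ and $\eta\in Y$ such that $t$ forces that $\eta$ belongs to $\dot D$ and lies below the second coordinates of all members of $u$. Choose $x=(\alpha,\eta,m)$ outside $\mathrm{dom}(e^r)$. Then $t$ forces that $u\cup\{x\}$ is consistent. Extending $t$, we may assume that it lies below a member of $A_{u\cup\{x\}}$, and below some $b\in\mathbb P_\alpha$ which forces $\eta\in\dot D$. Put
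$$t'=t[\alpha,\ e^r\cup\{(x,1)\}].$$
By (b) and (c), $t'$ extends $r$ and $b$, and is valid at all $\gamma\le\alpha$. By (a) it is valid at all $\gamma>\alpha$. So $t'\in\mathbb P$, and $t'$ forces $\eta\in\dot H_\alpha\cap\dot D$. ∎

*Stages $\alpha=\mathfrak c\cdot\gamma$.* An *$\alpha$-name* $\dot f$ is a sequence of maximal antichains $C_n$ of $\mathbb R_\alpha$, each contained in $\mathbb P_\alpha$, together with maps $C_n\to\omega$. There are at most $\mathfrak c$ of them. By 3.2(i) they are $\mathbb P$-names for elements of $\omega^\omega$.

Let $\dot{\mathbb Q}_\alpha$ be Hechler forcing relative to these names. Its conditions are the pairs $(\sigma,F)$, where $\sigma\in\omega^{<\omega}$ and $F$ is a finite set of $\alpha$-names. We put $(\tau,F')\le(\sigma,F)$ if $\tau\supseteq\sigma$, $F'\supseteq F$, and $\tau(n)\ge\dot f(n)$ for all $\dot f\in F$ and $lh(\sigma)\le n<lh(\tau)$. This order is forced to be $\sigma$-centered. Its underlying set lies in $V$, and we identify it with a subset of $\mathfrak c$.

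Whether a given $u$ is consistent depends on finitely many specified values $\dot f(n)$. Let $A_u$ consist of those $a\in\mathbb P_\alpha$ which extend a member of each of the corresponding antichains, with values that make $u$ consistent. We propose this system, which is available at stage $\alpha$.

The system represents $\dot{\mathbb Q}_\alpha$. Indeed, if $t$ forces that $u$ is consistent, extend it to some $t'$ lying below members of these antichains; then $t'{\restriction}\alpha\in A_u$.

By 3.3, $\dot H_\alpha$ is centered and meets the dense sets $\{(\sigma,F):lh(\sigma)>n\}$ and $\{(\sigma,F):\dot f\in F\}$. So the union $\dot d_\alpha$ of its first coordinates dominates all $\alpha$-names.

Any fewer than $\kappa$ antichains of $\mathbb P$ are contained in a single $\mathbb P_{\mathfrak c\cdot\gamma}$ with $\gamma<\kappa$. By 3.2(i), any fewer than $\kappa$ reals of the extension are therefore dominated by a single $d_{\mathfrak c\cdot\gamma}$. Hence $\mathfrak b=\mathfrak d=\kappa$ is forced. Also $\dot d_0$ is dominating over $V$.

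*The remaining stages.* If $\mathfrak c^{<\kappa}>\mathfrak c$, propose empty sets. Otherwise let the stages $\mathfrak c\cdot\gamma+\xi$, $0<\xi<\mathfrak c$, run through all systems of countable subsets of $\mathbb P_{\mathfrak c\cdot\gamma}$ indexed by the nonempty finite subsets of $\lambda\times\omega$, for all $\lambda<\kappa$. There are only $\mathfrak c$ such systems. At stage $\alpha$ we identify $\lambda\times\omega$ with $\{\alpha\}\times\lambda\times\omega$, and let all other $A_u$ be empty.

To verify $\mathrm{MA}_\lambda$, it suffices to consider a name $\dot{\mathbb Q}$ for a ccc order on $\lambda$ and names $\dot D_\xi$, $\xi<\lambda$, for dense sets. We include, for any two elements of $\lambda$, the dense set of conditions which extend both or are incompatible with one of them. Then the upward closure of a centered set meeting all $\dot D_\xi$ is a filter.

Choose maximal antichains deciding the sentences "$u$ is consistent" and "$\eta\in\dot D_\xi$". They all lie in one $\mathbb P_{\mathfrak c\cdot\gamma}$. The members which force consistency form a system representing $\dot{\mathbb Q}$, and this system is proposed at some stage $\alpha>\mathfrak c\cdot\gamma$. By 3.3, $\dot H_\alpha$ generates the required filter.

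**3.4. Claim.** *$\mathbb P$ is generated by a name for a dominating real.*

*Proof.* Let $\dot c$ name the union of the $s^r$ for $r$ in the generic filter. If $E(x)=0$, then $c$ vanishes at almost all points of $a_x$. If $e^r(x)=1$, then by almost disjointness we can lengthen $s^r$ so that it takes the value $1$ at an arbitrarily large point of $a_x$. So it is forced that
$$\dot E(x)=0\iff\dot c\text{ vanishes at almost all points of }a_x .$$

Next, $r\in\mathbb P$ belongs to the generic filter if and only if $s^r\subseteq c$, $e^r\subseteq E$, and $c(n)=0$ for all $n\ge lh(s^r)$ lying in some $a_x$ with $e^r(x)=0$. For the nontrivial direction, note that these requirements make any member $t$ of the filter with $s^t\supseteq s^r$ and $e^t\supseteq e^r$ an extension of $r$.

Thus every condition lies in the complete subalgebra generated by $\dot c$. The real $n\mapsto2\dot d_0(n)+\dot c(n)$ is dominating and determines $\dot c$, so it generates $\mathbb P$. ∎

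This finishes the proof of Theorem 3.1. ∎

Recall from [B] that a forcing has *$(\mathfrak c,\omega)$-caliber* if every set of $\mathfrak c$ conditions has an infinite subset with a lower bound. Question 2.7 of [B], in the case of size $\mathfrak c$, asks whether a ccc forcing which is generated by a real and lacks this caliber must add a Luzin set of size $\mathfrak c$.

**3.5. Corollary.** *(a) If $\mathfrak c^{<\mathfrak c}=\mathfrak c$, then a ccc forcing generated by a dominating real forces MA and leaves $\mathfrak c$ unchanged.*

*(b) CH holds if and only if every proper forcing generated by a dominating real forces $\mathfrak b=\omega_1$.*

*(c) If CH fails, there is a ccc forcing of size $\mathfrak c$, generated by a real and without $(\mathfrak c,\omega)$-caliber, which forces that there are no Luzin sets.*

*Proof.* (a) Take $\kappa=\mathfrak c$.

(b) If CH fails, take $\kappa=\omega_2$. For the other direction we recall the folklore argument that a proper forcing generated by a real $\dot r$ preserves CH.

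Let $\mathbb B$ be the completion of the forcing, and let $y=\dot y[G]$ be a real of the extension. By properness, $G$ is generic over some countable $N\prec H(\chi)$ from $V$ which contains $\mathbb B$, $\dot r$ and $\dot y$. Let $(\bar N,\bar{\mathbb B},\bar r,\bar y)$ be the transitive collapse. In $\bar N$, the algebra $\bar{\mathbb B}$ arises from the values $[\![\bar r(i)=n]\!]$ by closing under complements and suprema. By induction on the stages of this closure, an $\bar N$-generic ultrafilter on $\bar{\mathbb B}$ is determined by the value it gives to $\bar r$.

So $y$ is determined by $\dot r[G]$ and a hereditarily countable object of $V$. Under CH there are only $\omega_1$ such objects.

(c) Take $\kappa=\omega_2$. As $\mathfrak b>\omega_1$ is forced, all sets of size $\omega_1$ are meager in the extension, and there are no Luzin sets. Consider the conditions $p_x=(\langle\rangle,\{(x,0)\})$, $x\in X$. Whenever $x\notin\mathrm{dom}(e^r)$, some extension of $r$ puts a $1$ of $c$ into $a_x$, and is thus incompatible with $p_x$. So no infinite set of these conditions has a lower bound, even in $r.o.(\mathbb P)$. ∎

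## 4. Finale — measure and reaping after a Laver or Mathias real

In this section $\mathbb P$ is $\mathbb{LA}$ or $\mathbb M$. The cardinals $\mathfrak p$ and $\mathfrak{cen}$ are always those of the ground model.

**4.1. Theorem.** *$\mathbb P$ forces the following.*

*(a) $\mathfrak r\ge\mathfrak p$.*

*(b) If $\lambda<\min\{\mathfrak p,\mathfrak{cen}\}$, then no compact Radon probability space is covered by $\lambda$ null sets.*

*(c) $\mathrm{cov}(\mathcal L)\le\mathfrak{cen}$.*

We need two lemmata. The first attaches to each node a guess about the extension. The second assembles choices made at the nodes into a name.

Fix $T\in\mathbb P$ and $\sigma\in T^+$. Write $\sigma\Vdash^*\varphi$ if $\varphi$ is forced by some $S\le_0T_\sigma$ in $\mathbb P$ such that $succ_T(\tau)\setminus succ_S(\tau)$ is finite for all $\tau\in S^+$. Intersecting trees gives the following facts.

(F1) The sentences $\varphi$ with $\sigma\Vdash^*\varphi$ are closed under conjunction and under implications forced by $T$. They include no contradiction.

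(F2) If $\sigma\Vdash^*\varphi$, then $\sigma^\frown n\Vdash^*\varphi$ for almost all $n\in succ_T(\sigma)$.

(F3) If $\sigma\Vdash^*\varphi$ and $R\le T$ has stem $\sigma$, then some $R'\le_0R$ forces $\varphi$.

Say that $T$ *settles* $\varphi$ if for every $\sigma\in T^+$ either $\sigma\Vdash^*\varphi$ or $\sigma\Vdash^*\neg\varphi$. The next lemma is essentially the argument of Judah, Miller and Shelah [JMS, section 3], which is also used in [B, 3.4].

**4.2. Lemma.** *Given $T_0\in\mathbb P$ and $\lambda<\mathfrak p$ sentences, some $T\le_0T_0$ settles all of them.*

*Proof.* First let $\mathbb P=\mathbb{LA}$. Consider systems $\bar A=\langle A_\sigma:\sigma\in T_0^+\rangle$ of infinite sets $A_\sigma\subseteq succ_{T_0}(\sigma)$. Let $T_\sigma(\bar A)$ be the tree with stem $\sigma$ whose successor sets are given by $\bar A$.

Given $\bar A$ and $\varphi$, there is $\bar B$ with $B_\sigma\subseteq A_\sigma$ such that every $T_\sigma(\bar B)$ decides $\varphi$. To find it, go through the nodes level by level. If $B_\sigma$ is still undefined, take $S\le_0T_\sigma(\bar A)$ deciding $\varphi$, and put $B_\tau=succ_S(\tau)$ for all $\tau\in S^+$.

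Apply this step to the $\lambda$ sentences in turn, taking pseudo-intersections at each node at limit stages and at the end. Let $T$ be the tree given by the final system and the stem of $T_0$. If $\bar B$ is the system produced for $\varphi$, then $T_\sigma\cap T_\sigma(\bar B)$ witnesses $\sigma\Vdash^*\varphi$ or $\sigma\Vdash^*\neg\varphi$.

For $\mathbb M$ we use single sets in place of systems. Given $A$ and $\varphi$, apply pure decision to all stems in turn and take a pseudo-intersection. This yields $B\subseteq A$ such that, for every $\sigma$, some $(\sigma,B\setminus k)$ decides $\varphi$. Now iterate as before. ∎

**4.3. Lemma.** *Let $T\in\mathbb P$, let $\lambda<\mathfrak p$ be infinite, and let $|I|\le\lambda$. Let $\mathcal O$ be a family of at most $\lambda$ open subsets of $2^I$. For $\sigma\in T^+$ let $D_\sigma\subseteq2^I$ be countable and nonempty. Assume:*

*(†) if $g\in D_\sigma$, $U$ is a neighbourhood of $g$, and $O_1,\dots,O_m\in\mathcal O$, then $D_{\sigma^\frown n}$ meets $U\cap O_1\cap\dots\cap O_m$ for almost all $n\in succ_T(\sigma)$.*

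*Then there are $S\le_0T$, points $g_\sigma\in D_\sigma$ for $\sigma\in S^+$, and a name $\dot g$ for an element of $2^I$, such that:*

*(i) if $R\le S$ has stem $\sigma$ and $F\subseteq I$ is finite, then some $R'\le_0R$ forces $\dot g{\restriction}F=g_\sigma{\restriction}F$;*

*(ii) for each $O\in\mathcal O$, $S$ forces that $\dot g$ lies in a basic open set which in $V$ is contained in $O$.*

*Proof.* We build $S$ by thinning, starting with any point of $D_\sigma$ at the stem. Suppose that $g_\sigma$ has been chosen and that $A$ is offered. Consider the subsets
$$\{(n,h):\ n\in A,\ n\ge k,\ h\in D_{\sigma^\frown n}\cap U\cap O_1\cap\dots\cap O_m\}$$
of the countable set $\{(n,h):n\in A,\ h\in D_{\sigma^\frown n}\}$. Here $k<\omega$, $U$ is a basic neighbourhood of $g_\sigma$, and $O_1,\dots,O_m\in\mathcal O$. By (†), they form a filter base of at most $\lambda$ infinite sets. Let $Z$ be an infinite pseudo-intersection.

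The projection $B_\sigma$ of $Z$ to the first coordinate is infinite. For $n\in B_\sigma$ choose $g_{\sigma^\frown n}$ with $(n,g_{\sigma^\frown n})\in Z$. Then $g_{\sigma^\frown n}$ converges to $g_\sigma$ along $B_\sigma$, and each $O\in\mathcal O$ contains almost all of these points.

Now let $R\le S$ have stem $\sigma$, and let $F\subseteq I$ be finite. By the convergence just arranged, we can thin $R$ to some $R'\le_0R$ with $g_\tau{\restriction}F=g_\sigma{\restriction}F$ for all $\tau\in R'^+$. By density, $S$ forces that the pointwise limit
$$\dot g=\lim_kg_{\dot\ell\restriction k}$$
exists. The condition $R'$ witnesses (i).

For (ii), let $R\le S$ have stem $\sigma$, and choose $n\in succ_R(\sigma)$ with $g_{\sigma^\frown n}\in O$. Apply (i) to $R_{\sigma^\frown n}$ and a finite set determining a neighbourhood of $g_{\sigma^\frown n}$ inside $O$. ∎

*Proof of Theorem 4.1(a).* Let $\lambda<\mathfrak p$ be infinite, and let $T_0$ force that $\dot A_\alpha$, $\alpha<\lambda$, are infinite subsets of $\omega$. Put $I=\lambda\times\omega$. For $i=(\alpha,j)\in I$ let $\dot a_i$ name the $j$-th element of $\dot A_\alpha$. Take $T\le T_0$ settling all sentences "$\dot a_i=\dot a_{i'}$".

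Put $i\sim_\sigma i'$ if $\sigma\Vdash^*\dot a_i=\dot a_{i'}$. By (F1) this is an equivalence relation, and distinct points of $\{\alpha\}\times\omega$ are inequivalent. The $\sim_\sigma$-invariant members of $2^I$ form a copy of $2^{I/\sim_\sigma}$. This space is separable because $\lambda\le\mathfrak c$. Let $D_\sigma$ be a countable dense subset of it. Let $\mathcal O$ consist of the open sets
$$O_{\alpha,k}=\{g\in2^I:\ g\text{ takes both values on }\{\alpha\}\times[k,\omega)\}.$$

To check (†), fix $g\in D_\sigma$ and a finite $F\subseteq I$. By (F2), the relations $\sim_\sigma$ and $\sim_{\sigma^\frown n}$ agree on $F$ for almost all $n$. For such $n$, the function $g{\restriction}F$ extends to a $\sim_{\sigma^\frown n}$-invariant function. Each $\{\alpha\}\times[k,\omega)$ meets infinitely many classes, so the extension can be chosen in any finitely many prescribed $O_{\alpha,k}$. The density of $D_{\sigma^\frown n}$ now gives (†).

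Take $S$ and $\dot g$ from 4.3. We claim that $S$ forces $\dot g(i)=\dot g(i')$ whenever $\dot a_i=\dot a_{i'}$. Otherwise some $R\le S$, with stem $\sigma$, forces a particular pair $i,i'$ to be a counterexample. By (F3) we have $i\sim_\sigma i'$. So $g_\sigma(i)=g_\sigma(i')$, contradicting 4.3(i).

Together with 4.3(ii), this shows that $S$ forces $\{\dot a_i:\dot g(i)=1\}$ to split every $\dot A_\alpha$. ∎

*Proof of Theorem 4.1(b).* We may assume that $\lambda$ is infinite. Let $T_0$ force that $\dot N_\alpha$, $\alpha<\lambda$, are null sets for a Radon probability $\dot\mu$ on a compact space. Choose names $\dot K_{\alpha,j}$ for compact sets disjoint from $\dot N_\alpha$ and of measure greater than $1-2^{-j}$.

Let $I$ be the free Boolean algebra on generators $k_{\alpha,j}$. For $b\in I$ let $\dot K_b$ name the corresponding Boolean combination of the $\dot K_{\alpha,j}$. Take $T\le T_0$ settling all sentences "$\dot\mu(\dot K_b)>q$" with $q$ rational, and put
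$$\mu_\sigma(b)=\sup\{q:\ \sigma\Vdash^*\dot\mu(\dot K_b)>q\}.$$
Then $\sigma\Vdash^*|\dot\mu(\dot K_b)-\mu_\sigma(b)|<\varepsilon$ for every $\varepsilon>0$. By (F1), $\mu_\sigma$ is a finitely additive probability on $I$, and $\mu_\sigma(k_{\alpha,j})\ge1-2^{-j}$. By (F2), $\mu_{\sigma^\frown n}(b)$ converges to $\mu_\sigma(b)$ for each $b$.

The quotient of $I$ by its $\mu_\sigma$-null elements embeds into a probability algebra. Since $\lambda<\mathfrak{cen}$, it is $\sigma$-centered. So there is a countable set $D_\sigma$ of ultrafilters on $I$ whose union is exactly $\{b:\mu_\sigma(b)>0\}$. We regard ultrafilters as elements of $2^I$. Let $\mathcal O$ consist of the open sets
$$O_\alpha=\{g\in2^I:\ \exists j\ g(k_{\alpha,j})=1\}.$$

To check (†), note that a neighbourhood of $g\in D_\sigma$ contains all ultrafilters through some $b\in g$. As $\mu_\sigma(b)>0$, we have $\mu_{\sigma^\frown n}(b)>0$ for almost all $n$. Given such an $n$ and $\alpha_1,\dots,\alpha_m$, the element
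$$b\wedge k_{\alpha_1,j}\wedge\dots\wedge k_{\alpha_m,j}$$
has positive $\mu_{\sigma^\frown n}$-measure for large $j$. It therefore belongs to a member of $D_{\sigma^\frown n}$.

Take $S$ and $\dot g$ from 4.3. We claim that $S$ forces the family $\{\dot K_{\alpha,j}:\dot g(k_{\alpha,j})=1\}$ to have the finite intersection property. Otherwise there are finitely many generators, with meet $b$, and some $R\le S$, with stem $\sigma$, which forces that $\dot g$ takes the value $1$ at each of them and that $\dot K_b=\emptyset$. By 4.3(i) these generators lie in the ultrafilter $g_\sigma$. So $\mu_\sigma(b)>0$, and hence $\sigma\Vdash^*\dot\mu(\dot K_b)>0$. This contradicts (F3).

By compactness the family has a common point. By 4.3(ii) it contains some $\dot K_{\alpha,j}$ for every $\alpha$. So this point lies in no $\dot N_\alpha$. ∎

*Proof of Theorem 4.1(c).* As in [B, 3.4(c)], we catch countably many limit points in one null set. Here the limits are taken in $2^{\mathfrak c}$ instead of the Cantor space.

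Let $J=2^\omega\cap V$. By 1.3 there are null sets $N_\beta\subseteq2^J$, $\beta<\mathfrak{cen}$, such that every countable subset of $2^J$ lies in one of them. For all $\beta$ and $k$, cover $N_\beta$ by an increasing sequence of clopen sets $C_{\beta,k,i}$, $i<\omega$, each of measure at most $2^{-k}$, with $C_{\beta,k,0}=\emptyset$.

We use $Y=2^{(2^{<\omega})}$ as a copy of the Cantor space. Define $\pi_n:Y\to2^J$ by $\pi_n(y)(\xi)=y(\xi{\restriction}n)$. Say that $n$ *separates* a clopen set $C$ if $C$ depends on finitely many coordinates $\xi$ whose restrictions $\xi{\restriction}n$ are distinct. In this case $\pi_n^{-1}[C]$ is a clopen set of the same measure as $C$. Every clopen set is separated by all large $n$.

Let $U_{\beta,k,n}=\pi_n^{-1}[C_{\beta,k,i}]$, where $i\le n$ is largest such that $n$ separates $C_{\beta,k,i}$. In the extension, the Borel–Cantelli lemma shows that the sets
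$$M_\beta=\{y\in Y:\ y\in U_{\beta,k,\ell(k)}\text{ for infinitely many }k\}$$
are null. We show that they cover $Y$.

Let $T_0$ force $\dot y\in Y$, and take $T\le T_0$ settling the countably many sentences "$\dot y(t)=1$". Define $y_\sigma\in Y$ by letting $y_\sigma(t)=1$ if and only if $\sigma\Vdash^*\dot y(t)=1$. By (F1), $\sigma\Vdash^*\dot y\in U$ for every clopen $U$ containing $y_\sigma$.

Choose nonprincipal ultrafilters $\mathcal U_\sigma$ containing $succ_T(\sigma)$. For $\mathbb M$, use the same ultrafilter at all nodes. Put
$$z_\sigma=\lim_{n\to\mathcal U_\sigma}\pi_n(y_{\sigma^\frown n})\in2^J,$$
and choose $\beta$ such that $N_\beta$ contains every $z_\sigma$.

For $k=lh(\sigma)$, the point $z_\sigma$ lies in some $C_{\beta,k,i}$. This set is open, and $\pi_n^{-1}[C_{\beta,k,i}]\subseteq U_{\beta,k,n}$ for all large $n$. Hence
$$G_\sigma=\{n\in succ_T(\sigma):\ y_{\sigma^\frown n}\in U_{\beta,lh(\sigma),n}\}\in\mathcal U_\sigma .$$
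Thin $T$ by choosing $A\cap G_\sigma$ whenever $A$ is offered at $\sigma$. Inductively, the offered sets belong to $\mathcal U_\sigma$, so these choices are infinite. We obtain $S\le_0T$ with $succ_S(\sigma)\subseteq G_\sigma$ for all $\sigma\in S^+$.

Given $R\le S$, take $\sigma\in R^+$ of arbitrarily large length $k$, and $n\in succ_R(\sigma)$. Then $\sigma^\frown n\Vdash^*\dot y\in U_{\beta,k,n}$. By (F3), an extension of $R_{\sigma^\frown n}$ forces $\dot y\in U_{\beta,k,\dot\ell(k)}$. So $S$ forces $\dot y\in\dot M_\beta$. ∎

**4.4. Corollary.** *Assume MA($\sigma$-centered), and let $\kappa=\mathfrak c$. After adding one Laver or Mathias real,*
$$\mathfrak d=\mathfrak a=\omega_1,\qquad\mathrm{cov}(\mathcal L)=\mathfrak{cen}^V,\qquad\mathfrak r=\mathrm{unif}(\mathcal M)=\mathrm{unif}(\mathcal L)=\mathfrak c=\kappa .$$
*If MA holds in the ground model, then $\mathrm{cov}(\mathcal L)=\kappa$ in the extension, and no compact Radon probability space there is covered by fewer than $\kappa$ null sets.*

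*Proof.* By closed reading the extension has at most $|\kappa|$ reals. Now apply 2.2 and 4.1, using $\mathfrak{cen}\le\mathfrak p=\kappa$. The two uniformities are due to Brendle: see [B, 3.4(b)] for Laver forcing, and the remark following [B, 3.10] for Mathias forcing. Finally, MA implies $\mathfrak{cen}=\kappa$. ∎

Every other cardinal of Cichoń's diagram lies below $\mathfrak d$ or above $\mathrm{unif}(\mathcal M)$, so the whole diagram is determined. Some assumption on the ground model is needed in 4.4, since both forcings collapse $\mathfrak c$ to at most $\mathfrak h$. Theorem 4.1 is a theorem of ZFC, but when $\mathfrak p<\mathfrak c$ its bounds may leave a gap, which we have not closed.

**4.5. Question.** *What are the values of $\mathfrak r$ and $\mathrm{cov}(\mathcal L)$ after one Laver or Mathias real over a model of $\mathfrak p<\mathfrak h$?*
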